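\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{On Lie groups of finite rank and groups definable in $o$-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Fact}[Theorem]{Fact}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Rexp}{\R_{\exp}}
\newcommand{\M}{\mathcal M}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
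\newcommand{\fv}{\mathfrak v}
\newcommand{\fz}{\mathfrak z}
\newcommand{\tG}{\tilde G}
\newcommand{\tR}{\tilde R}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\leq}{\leqslant}

\begin{document}
\maketitle

\begin{abstract} We determine the connected real Lie groups which have finite dp-rank as abstract groups. They are those definable in the disjoint union of the real exponential field and $(\Z,+)$, and they are recognized by two conditions on the solvable radical $R$: the group $[R,R]$ is torsion-free and $R/Z(R)$ is triangular-by-compact. There is a similar result for connected locally compact groups. We also prove that a connected Lie group has finite Morley rank if and only if it is abstractly isomorphic to a complex linear algebraic group.
\end{abstract}

\section{Introduction and preliminaries}

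A group definable in an $o$-minimal expansion of the real field is a Lie group \cite{Pillay}, and much work on definable groups has consisted of carrying Lie theory over to them. The converse problem is to say which Lie groups are tame as structures in the language of groups. Compact Lie groups and centreless connected simple Lie groups are semialgebraic, and their model theory is studied in \cite{NP} and \cite{PPS}. The Lie groups which are {\em Lie isomorphic} to $o$-minimally definable groups were determined in \cite{COS} and \cite{COP}.

Tameness extends a little beyond $o$-minimality. Conversano and Pillay \cite{CP} showed that the Levi subgroups of a definable group are {\em ind-definable} covers of definable groups, with finitely generated and possibly infinite centre. By \cite{HPP} such covers become definable when a second sort is added for $(\Z,+)$. On the other hand Conversano and Mamino \cite{CM} found a connected Lie group which interprets $(\R,+,\cdot,\Z)$. \\

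We will show that, for Lie groups of finite rank, the covers met in the Levi decomposition are the only way of leaving $o$-minimality. Groups are regarded as structures in the pure group language, and isomorphisms need not be continuous. We write $\Rexp$ for $(\R,+,\cdot,\exp)$ and $\sqcup$ for the disjoint union of structures. A connected solvable Lie group is {\em triangular} if it is simply connected and all the maps $\ad X$ have real eigenvalues. As in \cite{COS}, it is {\em triangular-by-compact} if it has a closed normal triangular subgroup with compact quotient.

\begin{Theorem}\label{main} Let $G$ be a connected real Lie group with solvable radical $R$. The following are equivalent.
\newline
(i) $G$ has finite dp-rank.
\newline
(ii) $G$ has finite burden.
\newline
(iii) $[R,R]$ is torsion-free and $R/Z(R)$ is triangular-by-compact.
\newline
(iv) $G$ is isomorphic to a group definable in $\Rexp\sqcup(\Z,+)$.
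\end{Theorem}

The second sort is needed exactly when $Z(G)$ has infinitely many components. In the stable case the conclusion is stronger, and requires no simplicity hypothesis.

\begin{Theorem}\label{morley} A connected real Lie group has finite Morley rank if and only if it is isomorphic to a complex linear algebraic group.
\end{Theorem}

Combined with the solution of Hilbert's fifth problem, the proof of Theorem \ref{main} also gives:

\begin{Theorem}\label{lc} A connected locally compact Hausdorff group has finite burden if and only if it is isomorphic to a group definable in $\Rexp\sqcup B$, for some abelian group $B$ of finite dp-rank.
\end{Theorem}

The passage from (iii) to (iv) in Theorem \ref{main} builds on ideas of \cite{COS}, \cite{COP} and \cite{HPP}. The main new points are the passage from (ii) to (iii), and Theorem \ref{morley}. The difficulty is that the pure group gives no access to the topology, and may interpret several copies of $\R$ and $\C$ with no definable isomorphisms between them. A subgroup of a product of their multiplicative groups could a priori give a structure of finite rank resembling a bad field or a fusion. Logarithmic spirals do lead to stable structures of infinite rank \cite{CZ}.

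Sections 2 and 3 deal with definable subgroups of vector spaces and of tori. We treat solvable groups in section 4 and deduce Theorems \ref{main} and \ref{lc} in section 5. Theorem \ref{morley} is proved in section 6, and section 7 contains consequences and examples. \\

We work in a structure $\M$, which will eventually be $(G,\cdot)$. {\em Definable} means definable with parameters in $\M^{eq}$. A set of maps is {\em uniformly definable} if it is the set of members of a definable family. Lie groups are second countable, Lie subgroups need not be closed, vector groups are identified with their Lie algebras, and $[x,y]=xyx^{-1}y^{-1}$.

Burden is at most dp-rank, with equality in NIP theories, and finite Morley rank implies finite dp-rank \cite{Adler}. Finiteness of dp-rank, or of burden, passes from the sorts of $\M$ to all definable sets \cite{KOU}, \cite{Chernikov}. We use finite burden through the following familiar observations (compare \cite{DG}).

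\begin{Lemma}\label{burden} Suppose $\M$ has finite burden.
\newline
(i) For each definable $X$ there is $m$ such that no product of $m$ infinite definable sets embeds definably in $X$.
\newline
(ii) $\M$ does not interpret $(\Z,+,\cdot)$.
\newline
(iii) No uncountable definable field has a countably infinite definable subset.
\end{Lemma}
\begin{proof} The coordinates of such a product give an inp-pattern of depth $m$ on $X$. This proves (i), and (ii) follows. If $D$ is a countable subset of an uncountable field, choose $c_1,\dots,c_m$ linearly independent over the subfield generated by $D$. Then $(d_i)\mapsto\sum c_id_i$ is injective on $D^m$, which gives (iii).
\end{proof}

We use standard Lie theory \cite{GOV}, including the following facts. Part (ii) is from \cite{Mostow} and part (iv) from \cite{Iwasawa}.

\begin{Fact}\label{lie}
(i) In a simply connected solvable Lie group, connected Lie subgroups are closed and simply connected, and quotients by connected normal Lie subgroups are simply connected.
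\newline
(ii) A closed subgroup of a connected solvable Lie group has a finitely generated group of components. A discrete central subgroup of a connected Lie group is finitely generated.
\newline
(iii) The triangular groups are, up to Lie isomorphism, the connected Lie subgroups of the groups of upper triangular real matrices. Their exponential maps are bijective.
\newline
(iv) A triangular-by-compact group is the semidirect product of the given triangular subgroup and a compact torus.
\newline
(v) Compact subgroups and connected semisimple Lie subgroups of $GL_n(\R)$ are semialgebraic, and the latter have finite centre.
\end{Fact}

\section{Definable vector spaces}

\begin{Definition} A {\em definable vector space} is a definable abelian group $M$, equipped with the structure of a finite-dimensional real vector space, such that some $\R$-subalgebra of $\End_\R(M)$ containing the identity is uniformly definable.
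\end{Definition}

The field $\R$ itself need not be definable, as the example of $\C^n$ in the field $\C$ shows. Finite products of definable vector spaces are definable vector spaces. So are definable subspaces and the quotients by them, since we can pass to the subalgebra preserving the subspace.

A subgroup of a real vector space is of {\em finite type} if it is the sum of a subspace and a finitely generated group. By Fact \ref{lie}(ii) this holds for the image, under a continuous homomorphism, of any closed subgroup of a connected solvable Lie group.

\begin{Lemma}\label{arith} Suppose $\M$ does not interpret $(\Z,+,\cdot)$. Then every definable subgroup of finite type of a definable vector space is a subspace.
\end{Lemma}
\begin{proof} Let $D=W+\Delta\leq M$, with $W$ a subspace and $\Delta$ finitely generated. For all but countably many real $\lambda$ we have $D\cap\lambda D=W$. So $W$ is definable, and we may factor it out and assume $D=\Delta$.

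Suppose $\Delta\neq0$, and let $\Lambda$ be an algebra as in the definition. The restrictions to $\Delta$ of the elements of $\Lambda$ preserving $\Delta$ form a definable unital subring of $\End(\Delta)$. Its centre is a commutative ring which is free of finite rank over $\Z$. The ideals of this ring are finitely generated, so definable, and its quotient by a suitable prime ideal is an order in a number field. But every number field interprets $(\Z,+,\cdot)$ \cite{Robinson}.
\end{proof}

We have two sources of definable vector spaces. The first is a variant of Zilber's field theorem. The second is a variant of the construction of a ring from a bilinear map, due to Mal'cev and Myasnikov \cite{Myasnikov}.

\begin{Lemma}\label{action} Let $M$ be a definable abelian group which is also a finite-dimensional real vector space. Let $A\leq GL(M)$ be a uniformly definable connected Lie subgroup, and let $\Lambda$ be the real span of $\{a-1:a\in A\}$. If $e\in\Lambda$ is idempotent, then $e$ is definable and $e\Lambda e$ is uniformly definable, so $eM$ is a definable vector space. If some $a-1$ is invertible we may take $e=1$.
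\end{Lemma}
\begin{proof} $\Lambda$ is closed under multiplication, so it contains $1$ if it contains an invertible element. As $A$ is connected, its tangent spaces span $\Lambda$. So for some $k$ the map $A^k\to\Lambda$, $(a_i)\mapsto\sum(a_i-1)$, is a submersion at some point. Hence the uniformly definable set $\Omega$ of sums $\sum_{i\leq k}(a_i-a_i')$ is a neighbourhood of $0$ in $\Lambda$. Every element of $\Lambda$ is an integer multiple of an element of $\Omega$, so is definable. Finally $e\Lambda e$, acting on $eM$, is exactly the set of maps $f^{-1}f'$ with $f,f'\in e\Omega e$ and $f$ invertible on $eM$, since $f$ can be any small nonzero multiple of $e$.
\end{proof}

\begin{Lemma}\label{bilinear} Let $\hat M$ and $Y$ be finite-dimensional real vector spaces, let $\Gamma\leq Y$ be countable, and let $\mathcal F$ be a subspace of $\Hom_\R(\hat M,Y)$ which separates points. Let $M_1\leq\hat M$ be of finite type, with largest subspace $M$. Suppose that $M_1$ is a definable group, that $Y/\Gamma$ is a subgroup of a definable group, and that the set of maps $M_1\to Y/\Gamma$ induced by $\mathcal F$ is uniformly definable. Then $M$ is a definable vector space.
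\end{Lemma}
\begin{proof} Take a basis of $\mathcal F$ together with its multiples by a real $\mu\neq0$ such that $\Gamma\cap\mu\Gamma=0$. This gives a linear map $\Phi:\hat M\to Y^k$ which remains injective modulo $\Gamma^k$. For $\Psi\in\mathcal F^k$ the congruence $\Phi(x')\equiv\Psi(x) \bmod \Gamma^k$ defines a partial map $f_\Psi:x\mapsto x'$ on $M_1$, uniformly in $\Psi$. The domain of $f_{\lambda\Phi}$ is $M_1\cap\lambda^{-1}M_1$, which equals $M$ for suitable $\lambda\in\R$. So $M$ is definable.

If $f_\Psi$ maps all of $M$ into $M$, then the subspace $\Psi(M)$ lies in $\Phi(M)+\Gamma^k$, hence in $\Phi(M)$, and $f_\Psi=\Phi^{-1}\Psi$ is linear on $M$. The maps so obtained are exactly those $f\in\End_\R(M)$ with $(\mathcal F|M)\circ f\subseteq\mathcal F|M$. They form a unital $\R$-algebra.
\end{proof}

\section{Subgroups of tori}

In this section $\M$ has finite burden. A {\em copy} of $\R$ or $\C$ is a definable field with a fixed isomorphism onto $\R$ or $\C$, from which it gets its topology. By Lemma \ref{burden} it has no countably infinite definable subset.

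\begin{Lemma}\label{curves} Let $F$ be a copy of $\C$. If $F^*$ has an infinite proper definable Lie subgroup $D$, then the subfield $\R$ of $F$ is definable.
\end{Lemma}
\begin{proof} $D$ is uncountable, so $D^0=\exp(\R\tau)$ for some $\tau\neq0$. Let $c\neq0$ be such that $D\cap\R c$ is countable. At a common point $z\notin\R c$, the curves $D$ and $c-D$ have the distinct tangent directions $\R\tau z$ and $\R\tau(c-z)$. The corresponding solution of $x+y=c$ is therefore isolated in the manifold $D\times D$. So the definable set $D\cap(c-D)$ is countable, hence finite.

Suppose $\tau$ is neither real nor imaginary, and take $c=1$. The curve $1-D^0$ passes through $0$ with a tangent, and the spiral $D^0$ winds around $0$ infinitely often, so they meet infinitely often. Suppose $D^0=S^1\neq D$. Then $D$ contains arbitrarily large circles about $0$, and each meets $1-D$. Suppose $D$ is a union of infinitely many rays, and take $c$ outside the lines which they span. The rays are dense, so $\R_{>0}$ meets $c-D$ infinitely often.

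All three cases are impossible, so $D$ is $S^1$ or a finite union of rays. In the first case $\R=\{i(1+u)/(1-u):u\in D,\ u\neq1\}$. In the second, $\R_{>0}=\{x^m:x\in D\}$ for some $m$.
\end{proof}

A continuous surjective homomorphism $\C^*\to\C^*$ with finite kernel has the form
\[\theta(re^{it})=r^{c+ib}e^{int},\qquad b,c\in\R,\quad n\in\Z,\quad cn\neq0.\]

\begin{Lemma}\label{twist} Let $F_1,F_2$ be copies of $\C$. If a homomorphism $\theta:F_1^*\to F_2^*$ of this form is definable, then $b=0$.
\end{Lemma}
\begin{proof} Suppose $b\neq0$. Replacing $\theta$ by $1/\theta$ we may assume $c>0$. The differential of $\theta$ at $1$ is the invertible map $L(u+iv)=(c+ib)u+inv$. The function $f(t)=L(ie^{it})/L(e^{it})$ is not constant, for a constant value would have square $-1$, whereas $f(0)=in/(c+ib)\neq\pm i$. Put
\[\alpha(x)=\frac{\theta(1+ix)-1}{\theta(1+x)-1}.\]
Then $\alpha(re^{it})\to f(t)$ uniformly as $r\to0$.

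The rule $\theta'(\theta(x))=x^n$ defines a definable homomorphism $\theta':F_2^*\to F_1^*$ of the same form. Like $\theta$, it does not preserve the positive reals. Form $\alpha'$ from $\theta'$ as above and let $\beta=\theta\circ\alpha'$. As $r\to0$, $\beta(re^{it})$ tends uniformly to a smooth $2\pi$-periodic function $g(t)$, which is not constant because $\theta$ is finite-to-one.

Choose $s_0,t_0$ with $f'(t_0)\neq0$ and $g'(nt_0-bs_0)\neq0$, and choose $\mu\in F_2$ with $\mu g'(nt_0-bs_0)=if'(t_0)$. The map
\[\Phi(x)=\alpha(x)+\mu\beta(\theta(x))\in F_2\]
is definable and smooth on a cofinite subset of $F_1$. Let $p=2\pi/|b|$. As the integer $k$ tends to $+\infty$,
\[\Phi(e^{-s-kp+it})\longrightarrow f(t)+\mu g(nt-bs),\]
uniformly for $(s,t)$ near $(s_0,t_0)$. The limit has nonzero Jacobian at $(s_0,t_0)$. By invariance of winding numbers there are a small disc $\Delta$ about $(s_0,t_0)$ and a nonempty open set $O\subseteq F_2$ such that, for all large $k$, the left hand side takes every value in $O$ on $\Delta$. So every point of $O$ has infinitely many preimages under $\Phi$. By Sard's theorem some point of $O$ is a regular value. Its preimage is a countably infinite definable subset of $F_1$, a contradiction.
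\end{proof}

\begin{Proposition}\label{tori} Let $F_1,\dots,F_k$ be copies of $\R$ or $\C$, and let $A\leq\prod F_j^*$ be a definable connected Lie subgroup. Then $A$ is closed, and is the direct product of $A\cap\R_{>0}^k$ and the compact group $A\cap(S^1)^k$.
\end{Proposition}
\begin{proof} If $F_j$ is a copy of $\R$, replace $F_j^*$ by $\R_{>0}$. If $F_j$ is a copy of $\C$ in which $\R$ is definable, replace $F_j^*$ by the two factors $\R_{>0}$ and $S^1$. Then $A\leq\prod M_i$, where each $M_i$ is $\R_{>0}$, $S^1$ or $\C^*$. By Lemmas \ref{burden} and \ref{curves}, every proper definable Lie subgroup of $M_i$ is finite.

Choose a maximal set $I$ of indices such that $A$ projects onto $M_I=\prod_{i\in I}M_i$. For $j\notin I$ the group $\{x_j:x\in A,\ x_I=1\}$ is proper in $M_j$, so finite. Hence there are $m>0$ and definable continuous homomorphisms $\theta_{ji}:M_i\to M_j$ such that $A$ satisfies
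\begin{equation}\label{eqs} x_j^m=\prod_{i\in I}\theta_{ji}(x_i)\qquad(j\notin I).\end{equation}
By dimension, $A$ is the identity component of the closed group defined by (\ref{eqs}). A nontrivial $\theta_{ji}$ is onto with finite kernel, so $M_i$ and $M_j$ are then of the same kind. Thus each $\theta_{ji}$ commutes with taking absolute values, by Lemma \ref{twist} in the case of $\C^*$. So $A$ is preserved by $(x_i)\mapsto(|x_i|)$, and the result follows.
\end{proof}

\section{The solvable case}

We use a setting which passes to quotients. Let $\tR$ be a simply connected solvable Lie group with Lie algebra $\fr$, and let $E$ be a definable group. Let $\pi:\tR\to E$ be a homomorphism with finitely generated central kernel $\Gamma$, such that $E=\pi(\tR)Z(E)$.

If $\pi(x)$ is central then $\{[x,y]:y\in\tR\}$ is a connected subset of $\Gamma$, so is trivial. Hence $E/Z(E)$ is the Lie group $\bar R=\tR/Z(\tR)$. The commutator map $\bar R\times\bar R\to\tR$ becomes definable after composition with $\pi$.

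Let $U$ be the set of $x\in\tR$ with $\Ad x$ unipotent. By Lie's theorem it is a closed normal nilpotent subgroup containing $[\tR,\tR]$ and $Z(\tR)$. Its image $\bar U$ in $\bar R$ is definable. Indeed for large $d$, $x\in\bar U$ if and only if the $d$-fold commutator $[\dots[[y,x],x],\dots,x]$ is trivial for all $y\in\bar R$. (For the ``if'' direction, differentiate at $y=1$.)

\begin{Lemma}\label{step} Suppose that $\M$ does not interpret $(\Z,+,\cdot)$ and that $\tR$ is not abelian. Then $\tR$ has a nontrivial normal vector subgroup $P\leq[\tR,\tR]$ such that:
\newline
(i) $U$ centralizes $P$, and $\tR$ acts on $P$ either trivially or irreducibly,
\newline
(ii) $P\cap\Gamma=1$ and $\pi(P)$ is a definable vector space.
\end{Lemma}
\begin{proof} It is enough to find $P$ satisfying (i), a definable vector space $M$, and a linear surjection $\varphi:M\to P$ with $\pi\varphi$ definable. For then $\varphi^{-1}(\Gamma)$ is definable and of finite type, so is a subspace by Lemma \ref{arith}. Its image $P\cap\Gamma$ is a countable subspace, so is trivial, and $\pi(P)\cong M/\ker\varphi$. Write $Y$ for the vector group $Z(\tR)^0$.

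\vspace{2mm}
\noindent
{\em Case 1: $Z(\bar R)$ has positive dimension.} For $x\in Z(\bar R)$ the map $y\mapsto[x,y]$ is a continuous homomorphism $\tR\to Y$. This embeds $Z(\bar R)$ as a subgroup of finite type in $\Hom_\R(\fr/[\fr,\fr],Y)$. Apply Lemma \ref{bilinear} to the evaluation maps. It shows that $M=Z(\bar R)^0$ is a definable vector space. Choose $y$ such that $\varphi(x)=[x,y]$ is nontrivial on $M$, and let $P=\varphi(M)\leq Y$.

\vspace{2mm}
\noindent
{\em Case 2: $Z(\bar R)$ is discrete.} Then $\bar R$ is not abelian, so $\dim\bar U>0$. As $\bar U$ acts unipotently on its Lie algebra, $M_1=Z(\bar U)$ has positive dimension. It is torsion-free, so $M_1^0$ is a vector group. The connected abelian group $\bar R/\bar U$ acts on $M_1^0$ without nonzero fixed vectors, so some $a\in\tR$ acts without the eigenvalue $1$. Since $\bar R$ acts trivially on $M_1/M_1^0$, the group $M_1^0=\{[x,a]:x\in M_1\}$ is definable. By Lemma \ref{action} the algebra $\Lambda$ spanned by the action is uniformly definable. Let $M$ be a minimal nonzero invariant subspace of $M_1^0$. It has the form $\Lambda v$, so is a definable vector space.

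Let $\tilde M$ be the identity component of the preimage of $M$ in $\tR$. As $M$ is simply connected, $\tilde M/Y=M$. If some $y\in U$ does not centralize $\tilde M$, then $\varphi(x)=[x,y]$ is a nonzero linear map $M\to Y$, and we take $P$ to be its image. Otherwise $\tilde M\leq U$ is a vector group on which $\tR$ acts through the abelian group $\tR/U$. Then $x\mapsto[x,a]$ is an equivariant linear endomorphism of $\tilde M$ with kernel $Y$. It induces an isomorphism $\varphi$ from $M$ onto an irreducible invariant subspace $P$.
\end{proof}

\begin{Proposition}\label{solvable} (i) If $\M$ does not interpret $(\Z,+,\cdot)$, then $\pi$ maps $[\tR,\tR]$ injectively onto a definable subgroup of $E$, and $\bar U$ is connected.
\newline
(ii) If $\M$ has finite burden, then $\bar R$ is triangular-by-compact.
\end{Proposition}
\begin{proof} (i) Apply Lemma \ref{step}, pass to $\tR/P\to E/\pi(P)$, and repeat. We obtain connected normal subgroups
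\[1=P_0<P_1<\dots<P_n=[\tR,\tR]\]
with definable images, such that $\Gamma\cap P_j\leq P_{j-1}$. So $\Gamma\cap P_n=1$. Each $V_j=P_j/P_{j-1}$ is a definable vector space, centralized by $U$, on which $\tR$ acts trivially or irreducibly.

Let $U_j=\{x\in\bar U:[x,y]\in P_j\text{ for all }y\in\bar R\}$. These are closed definable subgroups, with $U_0=1$ and $U_n=\bar U$. Choose $y_1,\dots,y_k$ generating a dense subgroup of $\bar R$. Then $x\mapsto([x,y_l]P_{j-1})_l$ is a definable continuous homomorphism $U_j\to V_j^k$ with kernel $U_{j-1}$. Its image is of finite type, so is a subspace by Lemma \ref{arith}. Thus each $U_j/U_{j-1}$ is connected, and so is $\bar U$.

(ii) If $\tR$ acts nontrivially on $V_j$, the action spans a commutative algebra acting irreducibly, that is, a field $F_j\cong\R$ or $\C$. It is definable by Lemma \ref{action}, and the action is a definable continuous homomorphism $\chi_j:\bar R\to F_j^*$. The eigenvalues of $\Ad x$ are $1$, the $\chi_j(x)$, and their conjugates. So $\chi=(\chi_j)$ has kernel $\bar U$. Apply Proposition \ref{tori} to the image of $\chi$, and let $T$ be the preimage of the factor with positive real coordinates. Then $T$ is closed and normal, with compact quotient. By (i) it is connected. It acts faithfully on $\fr$ with real eigenvalues, so it is triangular.
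\end{proof}

\section{The general case}

From now on $\M=(G,\cdot)$. To treat Theorems \ref{main} and \ref{lc} together we assume only:

\vspace{2mm}
\noindent
$(*)$ There are a simply connected Lie group $\tG$ and a homomorphism $\pi:\tG\to G$, with discrete kernel, such that $G=\pi(\tG)Z(G)$.

\vspace{2mm}
\noindent
For a connected Lie group, $\pi$ is the universal cover. Let $\fg=\fr\oplus\fs$ be a Levi decomposition of the Lie algebra of $\tG$. Let $\tR$ be the radical of $\tG$, and put $R=\pi(\tR)$ and $R^+=RZ(G)$. Let $\fz$ be the centre of $\fg$, put $\fv=\fz\cap[\fg,\fr]$, and choose $\fz'$ with $\fz=\fv\oplus\fz'$. The image of $[\fs,\fr]$ in $\fr/[\fr,\fr]$ has no nonzero $\fs$-invariant vector, so $\fv\subseteq[\fr,\fr]$.

\begin{Lemma}\label{radical} $R^+$ is definable. So section 4 applies with $E=R^+$.
\end{Lemma}
\begin{proof} As in section 4, $G/Z(G)=\Ad(\tG)$. By Fact \ref{lie}(v) the semisimple group $\Ad(\tG)/\Ad(\tR)$ has finite centre, say of order $m$. The preimage $R'$ of this centre is the largest solvable normal subgroup of $\Ad(\tG)$. Let $d$ be its derived length. Then $x\in R'$ if and only if the $d$-th derived word vanishes on all tuples of conjugates of $x$, so $R'$ is definable. Every element of $\tR$ is a product of $\dim\fr$ elements of one-parameter subgroups. Hence $\Ad(\tR)$ is the set of products of $\dim\fr$ many $m$-th powers of elements of $R'$.
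\end{proof}

\begin{Lemma}\label{decomp} Suppose $\bar R$ is triangular-by-compact. Then $\fr=\ft\oplus\fk$, where $\ft$ is an ideal of $\fg$ consisting of all $X\in\fr$ for which $\ad X$ has real eigenvalues, and $\fk$ is an abelian subalgebra, commuting with $\fs$, such that $K=\exp(\ad\fk)\leq GL(\fg)$ is compact.
\end{Lemma}
\begin{proof} Let $\bar T\leq\bar R$ be the triangular subgroup, and let $\ft$ be the preimage of its Lie algebra in $\fr$. The weights of $\fr$ are real on $\ft$. On the Lie algebra of a compact complement of $\bar T$ they are imaginary and have no common kernel. This gives the description of $\ft$. In particular $\ft\supseteq[\fg,\fr]$, so $\ft$ is an ideal.

The Levi subgroup acts on $\bar R$, preserving $\bar T$ and acting trivially on $\bar R/\bar T$. Let $C$ be the identity component of its group of fixed points. By complete reducibility $C$ maps onto $\bar R/\bar T$, and $C\cap\bar T$ is connected by Fact \ref{lie}(iii). So by Fact \ref{lie}(iv), $C$ contains a compact torus complementary to $\bar T$. Lift its Lie algebra to a subspace $\fk\subseteq\fr$ centralized by $\fs$. For $X,X'\in\fk$ we have $(\ad X)^2X'=0$ with $\ad X$ semisimple on $\fr$, so $[X,X']=0$. Finally $K$ acts trivially on $\fs$ and as the given torus on $\fr$.
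\end{proof}

\begin{Proposition}\label{tame} Suppose that $\bar R$ is triangular-by-compact and that $\pi$ is injective on $\fv$. Then $G$ is isomorphic to a group definable in $\Rexp\sqcup B$, where $B\cong Z(G)/\pi(\fv)$.
\end{Proposition}
\begin{proof} Write $\ft=\ft_1\oplus\fz'$ with $\ft_1\supseteq[\fg,\fr]$, and let $T_1$ be the triangular group with Lie algebra $\ft_1$. The exponential of upper triangular real matrices is definable in $\Rexp$, by Jordan decomposition. So when $T_1$ is identified with $\ft_1$ through $\exp$, its group law is definable in $\Rexp$. Let $L\leq GL(\fg)$ be the connected group with Lie algebra $\ad(\fk\oplus\fs)\cong\fk\oplus\fs$. It is semialgebraic, has compact centre, and acts linearly on $\ft_1$. Let $\tilde L$ be its universal cover and $\Pi=\ker(\tilde L\to L)$. Then
\[\tG=(T_1\rtimes\tilde L)\times\fz'.\]
The group $\Ad(T_1)\cap L$ is solvable and normal in $L$, so lies in the compact group $Z(L)$. As it has positive eigenvalues, it is trivial. It follows that $Z(\tG)=\fv\times\Pi\times\fz'$.

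We next use the device of \cite[section 8]{HPP}. Partition $L$ into finitely many semialgebraic cells and lift each cell continuously, to get a section $\sigma:L\to\tilde L$. The cocycle $\omega(a,a')=\sigma(a)\sigma(a')\sigma(aa')^{-1}\in\Pi$ is locally constant on each set on which the cells of $a$, $a'$ and $aa'$ are fixed. So $\omega$ has finite image and semialgebraic fibres.

Identify $\fv$ with $\pi(\fv)$. It is divisible, so $Z(G)=\fv\times B$ for some subgroup $B$. Write $\pi\omega=(\omega_1,\omega_2)$ accordingly. Every element of $G$ is uniquely of the form $\pi(x\sigma(a))b$ with $(x,a,b)\in T_1\times L\times B$, and
\[(x,a,b)(x',a',b')=\big(x\cdot a(x')\cdot\omega_1(a,a'),\ aa',\ bb'\omega_2(a,a')\big).\]
This operation is definable in $\Rexp\sqcup B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] Clearly (i) implies (ii). By Lemma \ref{radical} and Proposition \ref{solvable}, (ii) implies (iii), since $[\tR,\tR]$ is torsion-free and $R/Z(R)=\bar R$.

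Assume (iii). As $\ker\pi$ is discrete and $\pi(\fv)\leq[R,R]$ is torsion-free, $\pi$ is injective on $\fv$. So Proposition \ref{tame} applies. Here $B$ is a quotient of $\fz'\times\Pi$ by a finitely generated subgroup. The image of $\fz'$ is divisible, so is a direct factor, with finitely generated complement. By the classification of divisible groups it is trivial or isomorphic to $\R\times(S^1)^m$ for some $m$. This gives (iv).

Finally each sort of a disjoint union keeps its dp-rank, and $\Rexp$ and $(\Z,+)$ have dp-rank $1$. So (iv) implies (i).
\end{proof}

For Theorem \ref{lc} we need the following results of Iwasawa, Gleason and Yamabe (see \cite{Iwasawa}, \cite{Yamabe}).

\begin{Fact}\label{fifth} Let $G$ be a connected locally compact group.
\newline
(i) $G$ has a largest compact normal subgroup, and acts on any compact normal subgroup $C$ through conjugations by elements of $C^0$.
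\newline
(ii) Every neighbourhood of $1$ contains a compact normal subgroup $C_1$ such that $G$ is a quotient of $\tG\times C_1$ by a discrete subgroup, where $\tG$ is a simply connected Lie group and the quotient map is the identity on $C_1$.
\end{Fact}

\begin{proof}[Proof of Theorem \ref{lc}] The ``if'' direction is as above. Suppose $G$ has finite burden, and let $C$ be its largest compact normal subgroup. The closed group $[C^0,C^0]$ is topologically generated by pairwise commuting compact almost simple Lie groups $S_i$, which are normal in $G$ by Fact \ref{fifth}(i). Their images in $G/Z(G)$ generate their direct sum, and each contains an infinite conjugacy class. By Lemma \ref{burden}(i) there are only finitely many $S_i$, so $[C^0,C^0]$ is a Lie group.

We may therefore choose $C_1$ in Fact \ref{fifth}(ii) to meet $[C^0,C^0]$ trivially. Then $C_1^0$ is abelian. By Fact \ref{fifth}(i) it is central in $G$, and by the same fact so is $C_1$. Hence $(*)$ holds, and Propositions \ref{solvable} and \ref{tame} apply. The group $\pi(\fv)=Z(G)\cap[R,R]$ is definable, so $B$ has finite burden. Abelian groups are stable, so $B$ has finite dp-rank.
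\end{proof}

\section{The case of finite Morley rank}

Complex algebraic groups have finite Morley rank. For the converse, let $G$ be a connected Lie group of finite Morley rank. Theorem \ref{main} applies, and we keep the notation of section 5. As $G$ is stable, it interprets no real closed field.

\begin{Fact}\label{ps} (i) {\rm\cite{PS}} Let $k$ be a real closed field, and let $X\subseteq k(i)^n$ be definable in an $o$-minimal expansion of $k$. If $X$ is not constructible, then $k$ is definable in $(k(i),+,\cdot,X)$.
\newline
(ii) {\rm\cite{PPS}} A centreless connected simple Lie group whose Lie algebra has no complex structure interprets a real closed field.
\newline
(iii) {\rm\cite{Poizat}} An infinite field interpretable in a pure algebraically closed field is definably isomorphic to it.
\end{Fact}

Consider the definable fields equipped with the structure of an $\R$-algebra isomorphic to $\C$. Complex conjugation is not definable in any of them, so there is at most one definable $\R$-algebra isomorphism between any two. We can therefore identify each of them with $\C$ so that all these isomorphisms become the identity. Copies of $\C$ will always carry this identification.

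\begin{Lemma}\label{complex} The definable vector spaces can be made into complex vector spaces so that every definable $\R$-linear map between two of them is $\C$-linear, and copies of $\C$ keep their given structure. In particular definable subspaces are complex subspaces.
\end{Lemma}
\begin{proof} Let $\Lambda_M$ be the algebra of all definable $\R$-linear endomorphisms of $M$. It is a finitely generated module over a uniformly definable subalgebra, so is uniformly definable. Its ideals are definable. The centres of its simple quotients are definable fields, hence copies of $\C$. By the Wedderburn--Mal'cev theorem there is $J\in\Lambda_M$ with $J^2=-1$ which maps to $i$ in each simple quotient.

Take a composition series of $\Lambda_M$ as a bimodule over itself. On each factor the centres $F,F'$ of two simple quotients act, on the left and on the right. By Schur's lemma $F\otimes_\R F'$ acts through a field. So the two actions correspond under an $\R$-algebra isomorphism $F\to F'$, which is definable and hence is the identity. Thus conjugation by $J$ is trivial on every factor. It is an involution, so it is trivial, and $J$ is central. A central square root of $-1$ is determined by its class modulo the radical. So $J=J_M$ depends only on $M$.

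Now $J_{M\oplus M'}$ commutes with the projection $e$ onto $M$ and with every definable linear map $M\to M'$. The simple quotients of $\Lambda_M=e\Lambda_{M\oplus M'}e$ are the nonzero algebras $eSe$, for $S$ a simple quotient of $\Lambda_{M\oplus M'}$, and the centres of $S$ and $eSe$ are definably isomorphic. So $J_{M\oplus M'}$ restricts to $J_M$, and likewise to $J_{M'}$. For a copy $F$ of $\C$ we have $\Lambda_F=F$, as conjugation is not definable, and so $J_F=i$.
\end{proof}

\begin{Lemma}\label{constructible} Let $F,F'$ be copies of $\C$. Let $X\subseteq F^m\times F'^n$ be definable in $G$, and also in $\Rexp$ as a subset of $\C^{m+n}$. Then $X$ is constructible. Moreover either $X$ is a finite union of products of subsets of $F^m$ and $F'^n$, or the identity map $F\to F'$ is definable in $G$.
\end{Lemma}
\begin{proof} Work in the two-sorted structure $(F,F',X)$. By Fact \ref{ps}(i) every definable subset of a power of $F$, or of $F'$, is constructible. This remains true over elementary extensions of $\Rexp$. By compactness and elimination of imaginaries there is a definable map $c:F^m\to F'^k$ such that the fibre $X_a$ depends only on $c(a)$. If $c$ has finite image, $X$ is a finite union of products of constructible sets.

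Otherwise, by elimination of imaginaries in $F$, an infinite constructible set over $F$ is in definable bijection with one over $F'$. Some coordinate projection of the former is cofinite in $F$. So $F$ is definably isomorphic to a field interpretable in the pure field $F'$, hence to $F'$. The isomorphism is definable in $\Rexp$, so is continuous, so is the identity. Now apply Fact \ref{ps}(i) to $X$.
\end{proof}

\begin{Corollary}\label{cochar} Let $F_1,\dots,F_k$ be copies of $\C$, and let $A\leq\prod F_j^*$ be a definable connected Lie subgroup. Then $A$ is an algebraic torus. It is generated by the images of finitely many homomorphisms $F^*\to A$, $x\mapsto(x^{n_j})_j$, where $F$ is a copy of $\C$ and the identity map $F\to F_j$ is definable whenever $n_j\neq0$.
\end{Corollary}
\begin{proof} By Lemma \ref{twist} the maps $\theta_{ji}$ in (\ref{eqs}) are definable in $\Rexp$. By Lemma \ref{constructible} a nontrivial $\theta_{ji}$ is a power map, and the identity $F_i\to F_j$ is then definable. For $i\in I$, send $x\in F_i^*$ to the point with coordinates $x^m$ at $i$, $1$ at the other indices in $I$, and $\theta_{ji}(x)$ at $j\notin I$.
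\end{proof}

Let $\fn$ be the nilradical of $\fg$ and $\fn'=[\fg,\fr]$. Let $N,N'$ be the corresponding subgroups of $G$, and put $N^+=NZ(G)$. By Lemma \ref{decomp} an element of $\tR$ acts unipotently only if it lies in $\exp(\fn)Z(\tG)$. So $N^+$ is the preimage of $\bar U$ in $R^+$, and is definable.

\begin{Lemma}\label{rings} (i) The Lie ring $\fn'$ with its $G$-action, the group $\fn/\fz$, and the maps $\Ad y-1:\fn/\fz\to\fn'$ for $y\in G$, are definable.
\newline
(ii) Let $H\leq R$ be a connected nilpotent Lie subgroup, with Lie algebra $\fh$, such that $HZ(G)$ is definable. Then $\fh/\fz(\fh)$ and $[\fh,\fh]$ are definable vector spaces.
\end{Lemma}
\begin{proof} By Proposition \ref{solvable}, $[R,R]$ is definable. In the abelian group $R^+/[R,R]$, the image of $N'$ is the sum of the images of finitely many endomorphisms $x\mapsto[y,x]$, with $y\in G$. So $N'$ is definable. It is simply connected, because $\pi$ is injective on $\fv$.

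By the inverse Baker--Campbell--Hausdorff formulas, the sum and bracket in the Lie algebra of a simply connected nilpotent group are given by products of rational powers of the arguments and their iterated commutators. This defines the Lie rings $\fn'$, $\fn/\fz$ and $\fh/\fz(\fh)$. It also defines the maps $\Ad y-1$ and the bracket $(\fh/\fz(\fh))^2\to\fn'$, since the commutators involved do not depend on the choice of representatives, and their roots are taken in $N'$. Lemma \ref{bilinear}, applied to this bracket, shows that $\fh/\fz(\fh)$ is a definable vector space. Finally $[\fh,\fh]$ is a definable linear image of a power of it.
\end{proof}

We now show that the radical contains the semisimple parts of its elements. By Corollary \ref{cochar} the characters $\chi_j$ of section 4 are onto $\C^*$, so are nontrivial on $K$. Hence the centralizer $\fh$ of $\fk$ in $\fr$ is nilpotent. Let $H$ be the corresponding subgroup, and choose $y\in\exp\fk$ such that $\Ad y$ generates a dense subgroup of $K$. Then
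\[\fr=\fh\oplus\fr^+,\qquad \fr^+=(\Ad y-1)\fn',\]
and both summands are invariant under $\fh+\fs$. Since $\pi$ is injective on $[\tR,\tR]$, and the fixed points of $y$ in $\exp\ft$ form a connected group, $HZ(G)$ is the centralizer of $y$ in $R^+$. So it is definable.

\begin{Lemma}\label{split} There is a subspace $\fa\subseteq\fz(\fh)$, commuting with $\fs$, such that $\fr=\fn\oplus\fa$ and $\ad$ identifies $\fa$ with the Lie algebra of a complex algebraic torus $A$ acting on the definable vector space $\fr^+$.
\end{Lemma}
\begin{proof} The definable vector space $\fh/(\fz(\fh)+\fh\cap\fn)$ is a definable continuous quotient of $\chi(H)=\chi(\bar R)$. By Corollary \ref{cochar} it is generated by definable continuous images of groups $F^*$. Each such image is a complex subspace of real dimension at most $1$, so is zero. Thus $\fr=\fn+\fz(\fh)$.

Let $\Sigma$ be the image of the connected group $Z(H)$ in $GL(\fr^+)$, and let $\Lambda$ be its real span. As $y\in Z(H)$, Lemma \ref{action} shows that $\Lambda$ is uniformly definable. By Lemma \ref{complex} it is a commutative $\C$-algebra, acting compatibly with the complex structure of $\fr^+$. Write $\Lambda=\prod_{j\leq k}\Lambda_j$ with $\Lambda_j$ local, and let $\fm$ be the radical of $\Lambda$. Then $\Lambda^*=(\C^*)^k\times\exp\fm$, where the first factor need not be definable as a subgroup. The projection $A$ of $\Sigma$ to $(\C^*)^k$ is definable in the product of the residue fields, so Corollary \ref{cochar} applies to it.

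\vspace{2mm}
\noindent
{\em Claim.} $A\leq\Sigma$.
\newline
{\em Proof of claim.} By Lemma \ref{arith}, $\Sigma\cap\exp\fm=\exp W$ for a definable subspace $W$. Let $Q=\fm/W$. The rule $\rho(\sigma\exp\nu)=\nu+W$, for $\sigma\in\Sigma$ and $\nu\in\fm$, defines a definable continuous homomorphism $\rho:A\times\exp\fm\to Q$ with kernel $\Sigma$. Let $\gamma:F^*\to A$, $x\mapsto(x^{n_j})$, be as in Corollary \ref{cochar}. By continuity $\rho(\gamma(x))=\log|x|\cdot q$ for some $q\in Q$. We must show that $q=0$, so suppose not.

Let $\mathcal O$ be the ring of tuples $(x,(u_j))$, where $x\in F$, $j$ ranges over the indices with $n_j\neq0$, and $u_j\in\Lambda_j$ has residue $x$. It is a definable local $\C$-algebra with residue field $F$. For a unit $u$ put $\tau(u)=\rho((u_j^{n_j})_j)$, with $1$ in the coordinates where $n_j=0$. This map is definable. If $u=x+\nu$ with $x\in\C$ and $\nu$ nilpotent, then
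\[\tau(u)=\log|x|\cdot q+\ell\big(\log(1+\nu/x)\big),\]
where $\ell(\nu)=(n_j\nu_j)_j+W$ is $\C$-linear.

We now eliminate $\nu$. Choose $d$ such that $\nu^{d+1}=0$ for all nilpotent $\nu$, and choose distinct $b_0,\dots,b_d\in\C$. There are rational functions $r_0,\dots,r_d$, not all zero, with
\[\sum_l r_l(x)(x-b_l)^{-s}=0\qquad(s=1,\dots,d).\]
For $x\in F\setminus\{b_0,\dots,b_d\}$ let $E_x$ be the set of $\lambda\in\Lambda_Q^{d+1}$ such that $\sum_l\lambda_l\tau(u-b_l)$ has the same value for all $u\in\mathcal O$ with residue $x$. Taking $\nu=0$ shows that this value is
\[w(x,\lambda)=\sum_l\log|x-b_l|\cdot\lambda_lq.\]
By the choice of the $r_l$, the tuple of scalars $(r_l(x))_l$ belongs to $E_x$ for all but finitely many $x$.

The module $\Lambda_Qq$ has a simple quotient, which is a finite-dimensional vector space over a copy $F'$ of $\C$. A suitable coordinate gives a definable linear map $\kappa:\Lambda_Qq\to F'$ with $\kappa(q)=1$. It is $\C$-linear by Lemma \ref{complex}. The set
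\[\{(x,\ \kappa(\lambda_0q),\dots,\kappa(\lambda_dq),\ \kappa(w(x,\lambda))):\lambda\in E_x\}\subseteq F\times F'^{d+2}\]
is definable in $G$. By the formulas above it is also definable in $\Rexp$. So it is constructible, by Lemma \ref{constructible}. Setting the middle coordinates equal to $r_l(x)$, we find that $\sum_l r_l(x)\log|x-b_l|$ agrees with a rational function outside a finite set. Applying $\partial/\partial\bar x$ gives $\sum_l r_l(x)/(\bar x-\bar b_l)=0$. The functions $x$ and $\bar x$ are algebraically independent, so every $r_l$ is zero. This contradiction proves the claim.

\vspace{2mm}
\noindent
Let $\fa'$ be the subspace of those $X\in\fz(\fh)$ which act semisimply on $\fr$. By the claim $\fr=\fn+\fa'$, and $\fa'$ acts on $\fr^+$ as the Lie algebra of $A$, with kernel $\fa'\cap\fn$. The algebra $\fs$ preserves $\fa'$ and acts trivially on $\fr/\fn$. So we can take $\fa$ to be an $\fs$-invariant complement of $\fa'\cap\fn$ in $\fa'$.
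\end{proof}

\begin{proof}[Proof of Theorem \ref{morley}] We first give the nilradical a complex structure, up to the factor $\fz'$. The algebra $\fa\oplus\fs$ acts completely reducibly on $\fg$. Let $e$ be the projection of $\fn'$ onto $[\fa+\fs,\fn']$ along the invariants. It belongs to the span of the maps $\Ad g-1$, $g\in G$, so $e\fn'$ is a definable vector space by Lemma \ref{action}. By Lemma \ref{rings}, so is $\fn'=e\fn'+[\fn,\fn]$. So is $\fn/\fz$, which embeds in a power of $\fn'$ through finitely many maps $\Ad g-1$.

Both $\fn'$ and $\fn/\fz$ are now complex vector spaces. Choose a complex complement to the image of $\fn'$ in $\fn/\fz$ consisting of $(\fa+\fs)$-invariants, and lift it to a space $\fc\subseteq\fn$ of invariants. Then $\fn_1=\fn'\oplus\fc$ is a complex vector space, and $\fn=\fn_1\oplus\fz'$. The maps $\Ad g-1:\fn_1\to\fn/\fz\to\fn'$ are $\C$-linear, so $\fg$ acts $\C$-linearly on $\fn_1$. In particular $\fn_1$ is the Lie algebra of a complex unipotent group $N_1$, and
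\[\fg=(\fn_1\rtimes(\fa\oplus\fs))\times\fz'.\]
The torus $A$ acts algebraically on $\fn_1=(\fn_1\cap\fh)\oplus\fr^+$.

\vspace{2mm}
\noindent
Next we treat $\fs$. The simple factors of the adjoint group of $\fs$ are definable, as centralizers in a definable quotient of $G$. By Fact \ref{ps}(ii) they are complex, so $\fs$ is spanned by nilpotent elements. We must choose the complex structure compatibly with $\fn_1$. Let $V$ be the graded space of the filtration $\fn'\supseteq[\fn,\fn']\supseteq[\fn,[\fn,\fn']]\supseteq\cdots$. It is a definable vector space, on which $N$ acts trivially and $A$ acts by semisimple maps commuting with $\fs$. So the logarithms of the unipotent elements in the image of $G$ in $GL(V)$ are exactly the nilpotent elements in the image $\fs_1$ of $\fs$. Taking bounded sums, we see that $\fs_1$ is uniformly definable. Evaluation on a basis makes it a definable subspace of a power of $V$. Hence $\fs_1$ is a complex subalgebra of $\End_\C(V)$.

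Give $\fs$ a complex structure which induces this one on $\fs_1$. As an $\fs$-module $\fn_1\cong V\oplus\fc$, so the simply connected complex group $S$ with Lie algebra $\fs$ acts algebraically on $N_1$. Thus $G_1=N_1\rtimes(A\times S)$ is a complex linear algebraic group, and $\tG=(N_1\rtimes(\fa\times S))\times\fz'$.

\vspace{2mm}
\noindent
It remains to deal with the centre $Z(G)=\fv\times B$. In the proof of Theorem \ref{main} we wrote $B$ as the product of a divisible group and a finitely generated group. The latter is finite, by the descending chain condition. The former is trivial or isomorphic to some $\C\times(\C^*)^m$. So $B$ is isomorphic to a complex linear algebraic group, and $Z(G)$ has a divisible subgroup $Z_0$ of finite index.

Let $\Delta=\ker(\fa\to A)$, a central subgroup of $\tG$. Replacing $A$ by a finite cover in the definition of $G_1$, we may assume $\pi(\Delta)\leq Z_0$. Extend $\pi|\Delta$ to a homomorphism $\varepsilon:\fa\to Z_0$. Then $(x,X,s)\mapsto\pi(x,X,s)\varepsilon(X)^{-1}$ induces a homomorphism $G_1\to G$ which is the identity on $\fv$, and the resulting homomorphism $G_1\times B\to G$ is onto. Its kernel projects injectively to $Z(G_1)$, with image meeting $Z(G_1)^0=\fv$ trivially. So the kernel is finite, and $G$ is isomorphic to a complex linear algebraic group.
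\end{proof}

\section{Consequences and examples}

\begin{Proposition} Let $G$ be a connected Lie group.
\newline
(i) $G$ is elementarily equivalent to a group definable in an $o$-minimal structure if and only if it satisfies Theorem \ref{main}(iii) and $Z(G)$ has finitely many components. It is then isomorphic to a group definable in $\Rexp$.
\newline
(ii) Suppose $G$ is nilpotent, or perfect, or locally isomorphic to a real linear algebraic group. Then $G$ either has finite dp-rank or interprets $(\Z,+,\cdot)$, according as $[R,R]$ is torsion-free or not.
\end{Proposition}
\begin{proof} (i) If the conditions hold, the finitely generated factor of $B$ in the proof of Theorem \ref{main} is finite, so $G$ is definable in $\Rexp$. Conversely a group definable in an $o$-minimal structure has finite dp-rank, and its centre $Z$ has a divisible subgroup of finite index \cite{Strzebonski}. So the numbers $|Z/nZ|$ are bounded. They are elementary invariants, and $Z(G)/Z(G)^0$ is finitely generated, so the latter group is finite.

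(ii) In these cases $R/Z(R)$ is the identity component of a solvable real linear algebraic group, so is triangular-by-compact. Apply Theorem \ref{main} and Proposition \ref{solvable}(i).
\end{proof}

We end with four examples.

\vspace{2mm}
\noindent
(1) The universal covers of $SL_2(\R)$ and of $\C\rtimes S^1$ have finite dp-rank, and are not elementarily equivalent to any group definable in an $o$-minimal structure.

\vspace{2mm}
\noindent
(2) Let $H$ be the real Heisenberg group, identify the centre of $H\times\R$ with $\R^2$, and let $G$ be the quotient by $\Z(0,1)+\Z(1,\sqrt2)$. The commutators of $G$ form a subgroup which is not closed, so $G$ is not Lie isomorphic to an $o$-minimally definable group. But it is abstractly isomorphic to $H\times(S^1)^2$. So the class in (i) above is larger than that of \cite{COP}.

\vspace{2mm}
\noindent
(3) Let $t\in\R$ act on $\C\times\R^2$ by $(z,x,y)\mapsto(e^{it}z,x+ty,y)$. The semidirect product is linear and simply connected. It interprets $(\Z,+,\cdot)$, because $\bar U$ is disconnected.

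\vspace{2mm}
\noindent
(4) Let $t\in\R$ act on $\R\times\C$ by $(e^t,e^{it})$. The semidirect product has infinite dp-rank by Theorem \ref{main}. It is definable in $(\R_{an},e^{2\pi\Z})$, so it has NIP by \cite{GH}. Thus NIP cannot replace finite dp-rank in Theorem \ref{main}. We do not classify the Lie groups with NIP. For spirals and dense lines in tori, that problem appears to involve transcendence questions of the kind met in \cite{CZ}.

\end{document}
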